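\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\pair}[1]{\langle#1\rangle}
\def\qq{\mathbb{Q}}
\def\rr{\mathbb{R}}
\def\qbar{\bar{\qq}}
\def\LL{\mathcal{L}}
\def\BB{\mathcal{B}}
\def\EE{\mathcal{E}}
\def\WW{\mathcal{W}}
\def\h{\mathrm{h}}
\def\that{\hat{\theta}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Heights of one-cycles on triple products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an unconditional lower bound for the Beilinson-Bloch height of the component of a Gross-Schoen cycle cut out by three orthogonal projectors of rank one, for instance by three elliptic quotients of the jacobian or by three Hecke eigenforms. The bound involves only the N\'eron-Tate height of the image of the curve in two of the three factors. It falls short of the non-negativity predicted by the arithmetic Hodge index conjecture. As an application we improve on Wilms's lower bounds for the self-intersection of the admissible dualizing sheaf, for curves of genus three, four and five with real multiplication.
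\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to bound from below the Beilinson-Bloch heights of one-cycles on a product of three elliptic curves over a number field, and more generally the heights of the components of a Gross-Schoen cycle that are cut out by three real endomorphisms of rank one. The arithmetic Hodge index conjecture of Beilinson \cite{beil} and Gillet-Soul\'e \cite{gsstandard} predicts that these heights are non-negative. We do not prove this. We prove the predicted inequality up to an explicit error term, without any hypothesis on complex multiplication or on the reduction of the curves.

Let $X$ be a smooth projective connected curve of genus $g \geq 3$ over $\qbar$, let $J$ be its jacobian, and let $\LL$ be a symmetric line bundle on $J$ inducing the principal polarization. Fix a divisor $\alpha$ of degree one on $X$. Gross and Schoen \cite{gs} attach to it a homologically trivial one-cycle $\Delta_\alpha$ on $X^3$. Write $\EE=\mathrm{End}(J)\otimes\rr$, with Rosati involution $t \mapsto t^\dagger$. For $t_1,t_2,t_3 \in \EE$ fixed by the involution we consider the height pairing
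\[ T(t_1,t_2,t_3)=\pair{\Delta_\alpha,(t_1\otimes t_2\otimes t_3)\Delta_\alpha} \, , \]
where endomorphisms act as correspondences and the expression is extended $\rr$-trilinearly.

A \emph{projector} is an element $e \in \EE$ with $e=e^2=e^\dagger$. Its \emph{rank} is half its trace on $H_1(J,\rr)$, and two projectors are \emph{orthogonal} if their product is zero. Every elliptic quotient of $J$ gives a projector of rank one. On a modular curve $X_0(N)$ so does every newform, and the numbers $T(e_1,e_2,e_3)$ are then the heights that occur in the conjecture of Gross and Kudla \cite{gk} on central derivatives of triple product $L$-functions. For all projectors $e_1,e_2,e_3$ the Hodge index conjecture predicts
\begin{equation} \label{conj} T(e_1,e_2,e_3) \geq 0 \, , \end{equation}
see \cite[Section~2.4]{zhgs}.

Each projector $e$ determines a symmetric real line bundle on $J$, with the projector $1$ corresponding to $\LL$. We give it its canonical adelic metric and write $\that_e$ for its pullback to $X$ along $x \mapsto [x-\alpha]$. If $e_1$ and $e_2$ are orthogonal of rank one, the arithmetic intersection number $\pair{\that_{e_1},\that_{e_2}}$ is twice the N\'eron-Tate height of $X$ for the class $e_1+e_2$. Our main result is the following.

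\begin{thm} \label{main}
Let $X$ be a smooth projective connected curve over $\qbar$, let $\alpha$ be a divisor of degree one on $X$, and let $e_1,e_2,e_3 \in \EE$ be pairwise orthogonal projectors of rank one. Then the inequality
\[ T(e_1,e_2,e_3) \geq -\frac{4}{3}\,\pair{\that_{e_1},\that_{e_2}} \]
holds.
\end{thm}

The right hand side does not involve $e_3$. As the left hand side is symmetric, one may use whichever pair of projectors gives the smallest height. For elliptic curves the theorem takes the following form, where $\h'$ denotes the normalized N\'eron-Tate height of a subvariety with respect to the product principal polarization.

\begin{cor} \label{elliptic}
For $c=1,2,3$ let $f_c \colon X \to E_c$ be a morphism of degree $d_c>0$ to an elliptic curve over $\qbar$. Assume that $f_{a*}f_b^*=0$ on jacobians for $a \neq b$, as is the case when the $E_c$ are pairwise non-isogenous. Choose $\alpha$ such that each $f_{c*}\alpha$ is linearly equivalent to the origin. Put $z=(f_1\times f_2\times f_3)_*\Delta_\alpha$, and let $X_{12}$ be the image of $X$ in $E_1\times E_2$. Then
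\[ \pair{z,z} \geq -\frac{4}{3}\,(d_1+d_2)\,d_3\;\h'(X_{12}) \, . \]
\end{cor}

Earlier work on (\ref{conj}) has mostly concerned the full cycle. Let $\hat\omega$ be the admissible dualizing sheaf of $X$, and let $\varphi(X)$ be the weighted sum over all places of Zhang's local $\varphi$-invariants. When $(2g-2)\alpha$ is a canonical divisor, S.~Zhang \cite[Theorem~1.3.1]{zhgs} proved
\begin{equation} \label{zhang} T(1,1,1)=\frac{2g+1}{2g-2}\pair{\hat\omega,\hat\omega}-\varphi(X) \, . \end{equation}
So the conjecture asks for an inequality $\pair{\hat\omega,\hat\omega}\geq c_g\,\varphi(X)$ with $c_g=(2g-2)/(2g+1)$. R.~de Jong \cite[Corollary~1.4]{dj} obtained $c_g=2/(3g-1)$ from the non-negativity of the height of the difference surface. R.~Wilms \cite[Theorem~1.2]{wi} used the arithmetic Hodge index theorem for line bundles to obtain $c_g=(g-1)/(2g+1)$, and $c_3=1/3$, $c_4=38/109$. In other directions, Z.~Gao and Zhang \cite{gz} proved a generic positivity theorem and a Northcott property for $T(1,1,1)$ on the moduli space of curves, and K.~Gu \cite{gu} expressed the heights of Ceresa cycles of any dimension as adelic intersection numbers.

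Summing Theorem \ref{main} over all triples gives the following.

\begin{thm} \label{rm}
Let $X$ be a smooth projective connected curve of genus $g \geq 3$ over $\qbar$, and assume that $\EE$ contains $g$ pairwise orthogonal projectors of rank one. Then the inequality
\[ \pair{\hat\omega,\hat\omega} \geq \frac{6(g-1)}{2g^2+2g+3}\,\varphi(X) \]
holds.
\end{thm}

The hypothesis is satisfied when $J$ is isogenous to a product of abelian varieties, each acted on by a totally real field of degree equal to its dimension. In particular it is satisfied when $J$ is isogenous to a product of elliptic curves. The constant improves on that of \cite{wi} exactly when $g \leq 5$:
\[ \begin{array}{c|ccc}
 & g=3 & g=4 & g=5 \\ \hline
\text{Wilms} & 1/3 & 38/109 & 4/11 \\
\text{Theorem \ref{rm}} & 4/9 & 18/43 & 8/21 \\
\text{conjectured} & 4/7 & 2/3 & 8/11
\end{array} \]

The only positivity that enters the proof of Theorem \ref{main} is that of intersection numbers of N\'eron-Tate line bundles on the powers $X^n$. We evaluate these numbers with a coloured version of the graph calculus of Wilms \cite{widelta} and de Jong \cite[Section~7]{dj}. The main step is a self-improvement. We cut a large power of a one-cycle by a random system of linear equations in the first factor and by the orthogonal system in the second, and we add up the coordinates in the third. The result is a new one-cycle. After normalization it has the same Beilinson-Bloch height as the old one, and in the limit its three N\'eron-Tate heights are determined by this height and by just one of the old three. If the inequality of Theorem \ref{main} failed, repeating the construction would produce a negative N\'eron-Tate height.

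The paper is organized as follows. In Section \ref{sec:bundles} we introduce the line bundles that we need, and in Section \ref{sec:projection} we state the rules for integrating out one factor of $X^n$. In Section \ref{sec:model} we transfer all intersection numbers to an exterior algebra. Section \ref{sec:proof} contains the construction just described and the proof of Theorem \ref{main}. In Section \ref{sec:applications} we deduce Corollary \ref{elliptic} and Theorem \ref{rm}.

Throughout, heights, arithmetic intersection numbers and $\varphi(X)$ are computed over a sufficiently large number field and divided by its degree.

\section{Integrable line bundles} \label{sec:bundles}

We use the intersection theory of integrable adelic line bundles from \cite{zhsmall}, written additively and extended to real coefficients by multilinearity. Let $Y$ be a smooth projective variety over $\qbar$, let $W \subset Y$ be a closed subvariety, and let $\Pi$ be a formal product of $r$ such classes on $Y$. We write $\pair{\Pi|W}$ for the geometric intersection number if $r=\dim W$, for the arithmetic intersection number if $r=\dim W+1$, and for zero otherwise.

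Rigidify $\LL$ at the origin and let $\hat\LL$ be $\LL$ with its canonical metric \cite[Theorem~2.2]{zhsmall}. On $J\times J$ put $\hat\BB=m^*\hat\LL-p_1^*\hat\LL-p_2^*\hat\LL$. For morphisms $\phi,\phi' \colon Y \to J$ we define
\[ [\phi,\phi']=(\phi,\phi')^*\hat\BB \, , \qquad \that(\phi)=\tfrac12[\phi,\phi]=\phi^*\hat\LL \, . \]
By the theorem of the cube and the uniqueness of canonical metrics, the bracket is symmetric and bi-additive, and satisfies $[t\phi,\phi']=[\phi,t^\dagger\phi']$ for $t \in \mathrm{End}(J)$. We extend it bilinearly to the $\EE$-module $J(Y)_\rr=\mathrm{Mor}(Y,J)\otimes\rr$, and keep the notation $\that(\phi)=\frac12[\phi,\phi]$. If $x \colon X \to J$ is the Abel-Jacobi map with base $\alpha$, then $\that_e=\that(ex)$.

On $X^n$ we write $x_j$ for the composite of the $j$-th projection with $x$. In this notation Zhang's formula \cite[Theorem~2.3.5]{zhgs} reads
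\begin{equation} \label{triple}
T(t_1,t_2,t_3)=-\pair{\,[x_1,t_1x_2]\,[x_1,t_2x_2]\,[x_1,t_3x_2]\,|X^2} \, .
\end{equation}

\begin{prop} \label{positive}
For all $\phi_1,\ldots,\phi_r \in J(Y)_\rr$ and all closed subvarieties $W \subset Y$ we have $\pair{\that(\phi_1)\cdots\that(\phi_r)|W} \geq 0$.
\end{prop}
\begin{proof}
The bundle $\hat\LL$ is nef, see \cite[Lemma~4.1]{wi}. Pullbacks of nef bundles are nef, and intersection numbers of nef bundles are non-negative. This settles the case where the $\phi_i$ are morphisms. Rational combinations of morphisms follow by homogeneity. Real combinations follow by continuity, as the intersection number is a polynomial in the coefficients.
\end{proof}

\begin{prop} \label{vanishing}
Let $e$ be a projector of rank one, let $\phi \in J(Y)_\rr$, and let $\Pi$ be a product of brackets of elements of $J(Y)_\rr$. Then $\pair{\that(e\phi)^2\,\Pi|Y}=0$.
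\end{prop}
\begin{proof}
There is a morphism from $Y$ to a power $A$ of $J$ such that all elements of $J(Y)_\rr$ in question are pulled back from $\mathrm{Hom}(A,J)\otimes\rr$. By polarization we may assume that $\Pi$ is a product of classes $\that(\phi')$. Write $\Pi'=\that(e\phi)^2\,\Pi$, viewed on $A$. By the projection formula it suffices to show that $\pair{\Pi'|W}=0$ for every closed subvariety $W \subset A$ and every such $\Pi'$.

The first Chern class of $\that(e\phi)$ is represented by a translation-invariant $(1,1)$-form of rank at most one. Its square is zero, so all geometric intersection numbers vanish.

For the arithmetic numbers we use descending induction on $\dim W$. If $W=A$, pulling back along multiplication by $2$ multiplies the number both by $4^{\dim A+1}$ and by $4^{\dim A}$, so it is zero. Otherwise choose a subvariety $W' \supset W$ with $\dim W'=\dim W+1$. Let $\hat{\mathcal{M}}$ be a sufficiently large multiple of the sum of the pullbacks of $\hat\LL$ to $A$, and let $s$ be a non-zero section of $\mathcal{M}|_{W'}$ vanishing on $W$. The recursive formula for intersection numbers \cite[Equation~(3.3)]{dj} gives
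\[ \pair{\Pi'|\operatorname{div} s} \leq \pair{\Pi'\,\hat{\mathcal{M}}|W'}+C\,\pair{\Pi'|W'} \, , \]
where $C$ is the normalized sum over all places $v$ of $\log\sup\|s\|_v$. As $C$ does not depend on $\Pi'$, the inequality is valid for real coefficients too. The first term on the right vanishes by induction, and the second is a geometric intersection number. By Proposition \ref{positive} each component of $\operatorname{div} s$ contributes a non-negative amount on the left, so $\pair{\Pi'|W}=0$.
\end{proof}

\section{Projection formulae} \label{sec:projection}

The following rules are special cases of results in \cite{dj}.

\begin{prop} \label{rules}
Let $Y$ be a smooth projective variety, let $\phi,\phi' \in J(Y)_\rr$, and let $\Pi$ be a product of integrable classes on $Y$. Let $e$ be a projector of rank one. With all classes pulled back to $X \times Y$ on the left hand sides, we have
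\begin{enumerate}
\item[(a)] $\pair{\Pi|X\times Y}=0$ and $\pair{[x,\phi]\,\Pi|X\times Y}=0$;
\item[(b)] $\pair{\that(ex)\,\Pi|X\times Y}=\pair{\Pi|Y}$;
\item[(c)] $\pair{[x,\phi]\,[x,\phi']\,\Pi|X\times Y}=-\pair{[\phi,\phi']\,\Pi|Y}$.
\end{enumerate}
\end{prop}
\begin{proof}
By \cite[Proposition~3.5]{dj}, multiplying $\Pi$ by one class on $X \times Y$ gives $\pair{\Pi|Y}$ times the degree of that class on the fibers of $X\times Y \to Y$. This degree is zero for a class from $Y$ and for $[x,\phi]$. For $\that(ex)$ it is half the trace of $e$ on $H_1(J,\rr)$, because $X$ has the minimal class in $J$; see \cite[Chapter~11]{bl}. This proves (a) and (b).

By the same proposition, two classes on $X\times Y$ may be replaced by their Deligne pairing on $Y$. In (c) we may assume by bilinearity that $\phi$ and $\phi'$ are morphisms. Then $[x,\phi]$ and $[x,\phi']$ are fiberwise admissible of degree zero, and their classifying maps $Y \to J$ are $\phi$ and $\phi'$, up to a common sign. Their Deligne pairing is therefore $-[\phi,\phi']$ by \cite[Proposition~4.2]{dj}.
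\end{proof}

\section{An exterior algebra} \label{sec:model}

Fix a real number $h$. Let $R$ be the graded-commutative real algebra with basis $1,\eta,\bar\eta,\eps$ in degrees $0,1,1,2$, in which
\[ \eta\bar\eta=-\bar\eta\eta=h\,\eps \]
and all other products of two elements of $\{\eta,\bar\eta,\eps\}$ are zero.

We call the numbers $c=1,2,3$ \emph{colours}. For a finite set $I$ of indices let $\Lambda_I$ be the real exterior algebra on generators $\psi_{jc},\bar\psi_{jc}$, where $j \in I$ and $c$ is a colour. We put
\[ \vartheta_{jc}=\psi_{jc}\bar\psi_{jc} \, , \qquad \Omega_j=\psi_{j1}\psi_{j2}\psi_{j3} \, , \qquad \bar\Omega_j=\bar\psi_{j1}\bar\psi_{j2}\bar\psi_{j3} \, , \]
and we note that for all $j,k \in I$
\begin{equation} \label{sign} \prod_{c=1}^3\psi_{jc}\bar\psi_{kc}=-\Omega_j\bar\Omega_k \, . \end{equation}
For $v \in \rr^I$ put
\[ \vartheta_c(v)=\Big(\sum_j v_j\psi_{jc}\Big)\Big(\sum_j v_j\bar\psi_{jc}\Big) \, . \]
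A \emph{theta product} is a product of elements $\vartheta_c(v)$, times a non-negative real number. When $I$ has one element we drop the index and write $\Lambda$.

Given $p,w \in \rr^3$ and $z \in \rr$ we define a linear map $\ell=\ell(p;z;w) \colon \Lambda \to R$ by
\[ \ell(\vartheta_c)=p_c \, , \qquad \ell(\Omega)=z\eta \, , \qquad \ell(\bar\Omega)=z\bar\eta \, , \qquad \ell(\vartheta_a\vartheta_b)=w_c\,\eps \]
for $\{a,b,c\}=\{1,2,3\}$, and by letting $\ell$ vanish on all other monomials, including $1$. The map $\ell$ preserves parity. Hence there is a linear map $\ell^{\otimes n}\colon \Lambda_{\{1,\ldots,n\}} \to R$ sending $f_1\cdots f_n$ to $\ell(f_1)\cdots\ell(f_n)$, where $f_j$ involves only the index $j$. It may be computed one index at a time, in any order. It lowers degrees by $2n$, so it sends a product of $r$ elements $\vartheta_c(v)$ into $\rr$ if $r=n$, into $\rr\eps$ if $r=n+1$, and to zero otherwise.

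\begin{definition}
The map $\ell$ is \emph{positive} if for every $n$ the map $\ell^{\otimes n}$ sends all theta products into $\rr_{\geq0}+\rr_{\geq0}\,\eps$. We write $\ell_w=\ell(1,1,1;1;w)$, and we let $\WW_h$ be the set of $w \in \rr^3$ for which $\ell_w$ is positive.
\end{definition}

\begin{prop} \label{basic}
The set $\WW_h$ is a closed subset of $\rr_{\geq0}^3$, stable under permutations of the coordinates. If $\ell(p;z;w)$ is positive and $p_1,p_2,p_3,z>0$, then
\[ z^{-2}\,(p_1w_1,\;p_2w_2,\;p_3w_3) \in \WW_h \, . \]
\end{prop}
\begin{proof}
Positivity is a closed condition, and the case $n=1$ gives $w_c \geq 0$. Positivity is preserved when we permute the colours, when we multiply $\psi_c$ and $\bar\psi_c$ by the same real number $\lambda_c$, and when we multiply $\ell$ by a number $\mu>0$. An odd permutation of the colours changes the sign of $z$, and the choice $\lambda=(-1,1,1)$ restores it. For the last assertion take $\mu=z^2/(p_1p_2p_3)$ and $\lambda_c=(\mu p_c)^{-1/2}$.
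\end{proof}

The link with the curve is as follows.

\begin{prop} \label{transfer}
Let $e_1,e_2,e_3$ be pairwise orthogonal projectors of rank one. Put $h=\frac12T(e_1,e_2,e_3)$, and $w_c=\pair{\that_{e_a},\that_{e_b}}$ for $\{a,b,c\}=\{1,2,3\}$. Then $w \in \WW_h$.
\end{prop}
\begin{proof}
Let $\vartheta_{c_1}(v^1)\cdots\vartheta_{c_r}(v^r)$ be a theta product on $n$ indices, with $r \in \{n,n+1\}$. Let $\sigma=(\sigma_{jc})$ run through the arrays of signs with $\sigma_{j1}\sigma_{j2}\sigma_{j3}=1$ for all $j$. We claim that the value of $\ell_w^{\otimes n}$ on the theta product is $\eps^{r-n}$ times the average over $\sigma$ of
\begin{equation} \label{average}
\Big\langle \prod_{i=1}^r \that\Big(\sum_{j=1}^n \sigma_{jc_i}\,v^i_j\;e_{c_i}x_j\Big) \,\Big|\, X^n \Big\rangle \, .
\end{equation}
The proposition follows from this claim and Proposition \ref{positive}.

Expand both sides. The terms correspond to graphs on the vertex set $\{1,\ldots,n\}$ with $r$ coloured edges. A loop of colour $c$ at $j$ stands for $\that(e_cx_j)$ on one side and for $\vartheta_{jc}$ on the other. An edge of colour $c$ from $j$ to $k\neq j$ stands for $[e_cx_j,e_cx_k]$ on one side and for
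\[ P_{jk,c}=\psi_{jc}\bar\psi_{kc}+\psi_{kc}\bar\psi_{jc} \]
on the other. For $j=k$ both of these expressions equal twice the loop. Each vertex has a valence in each colour, a loop counting twice.

If at some vertex the three valences do not all have the same parity, the term disappears from the average of (\ref{average}), and it is also killed by $\ell_w^{\otimes n}$. On the remaining terms the signs $\sigma$ have no effect, and we must show that each of them has the same value on both sides.

A vertex of total valence zero gives zero on both sides, by Proposition \ref{rules}(a) and by $\ell_w(1)=0$. Total valence one is excluded by the parity condition. A vertex $j$ of total valence two sees a single colour $c$. If it carries a loop, it can be deleted on both sides, by Proposition \ref{rules}(b) and by $\ell_w(\vartheta_c)=1$. Otherwise it carries edges to vertices $k$ and $l$, possibly equal. Proposition \ref{rules}(c) replaces these by $-[e_cx_k,e_cx_l]$, and on the other side we have
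\[ P_{jk,c}\,P_{jl,c}=-\vartheta_{jc}\,P_{kl,c} \, . \]
These moves do not change the valences at the other vertices, and they do not change $r-n$.

We may therefore assume that every vertex has total valence at least three. If $r=n$ the graph is empty. If $r=n+1$ it has either one vertex of valence four or two vertices of valence three. In the first case it consists of two loops. If their colours $a,b$ differ, the two sides are $w_c$ and $w_c\eps$. If their colours agree, both sides vanish, by Proposition \ref{vanishing} and by $\vartheta_a^2=0$. In the second case the parity condition forces one edge of each colour between the two vertices. By (\ref{triple}) the intersection number is $-T(e_1,e_2,e_3)=-2h$, while (\ref{sign}) gives
\[ \ell_w^{\otimes2}(P_{12,1}P_{12,2}P_{12,3})=-\ell_w^{\otimes2}(\Omega_1\bar\Omega_2+\Omega_2\bar\Omega_1)=-2h\,\eps \, . \]
This proves the claim.
\end{proof}

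\begin{remark}
For $n=2$ and $v=(1,-1)$ one finds
\[ \ell_w^{\otimes 2}\big(\vartheta_1(v)\vartheta_2(v)\vartheta_3(v)\big)=2\,(w_1+w_2+w_3+h)\,\eps \, . \]
This is the analogue of the height of the difference surface in \cite{dj}, and it gives $h \geq -(w_1+w_2+w_3)$. Theorem \ref{main} asserts that $h \geq -\frac23\min(w_1,w_2,w_3)$.
\end{remark}

\section{Proof of Theorem \ref{main}} \label{sec:proof}

The theorem will follow from the next statement, which concerns the exterior algebra only.

\begin{thm} \label{step}
Let $h \in \rr$. If $(w_1,w_2,w_3) \in \WW_h$, then
\[ \big(\,3(w_3+h),\;3(w_3+h),\;w_3\,\big) \in \WW_h \, . \]
\end{thm}

Fix $w \in \WW_h$ and an integer $m \geq 2$. Put $n=2m-1$ and $I=\{0,1,\ldots,n\}$. Let $\Phi$ be a real matrix with $r$ rows and with columns indexed by $I$. For an ordered subset $S=(s_1,\ldots,s_r)$ of $I$ we write $\Phi(S)$ for the minor with columns $s_1,\ldots,s_r$. We write $Sj$ for an ordered set $S$ followed by the element $j$. Let $\Theta_c(\Phi)$ be the product of the $\vartheta_c(v)$ over the rows $v$ of $\Phi$. Then
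\begin{equation} \label{minors}
\Theta_c(\Phi)=\sum_{S,S'}\Phi(S)\,\Phi(S')\prod_{i=1}^r\psi_{s_ic}\bar\psi_{s'_ic} \, ,
\end{equation}
where $S$ and $S'$ run through the subsets of $I$ with $r$ elements. The terms do not depend on how these subsets are ordered.

Let $O$ be a real orthogonal matrix of size $2m$, with columns indexed by $I$. Let $\Phi$ consist of its first $m$ rows and $\Psi$ of its last $m$ rows. We put
\[ \Theta_O=\Theta_1(\Phi)\;\Theta_2(\Psi)\;\vartheta_3(1,1,\ldots,1) \in \Lambda_I \, . \]
Let $\int_0 \colon \Lambda_I \to \Lambda_{\{1,\ldots,n\}}$ be the Berezin integral over the index $0$, which extracts the coefficient of $\vartheta_{01}\vartheta_{02}\vartheta_{03}$. Identifying $\Lambda$ with $\Lambda_{\{0\}}$ we define $\ell_O \colon \Lambda \to R$ by
\[ \ell_O(f)=\ell_w^{\otimes n}\Big(\int_0 f\,\Theta_O\Big) \, . \]
Let $\ell'$ be the mean of $\ell_O$ with respect to the Haar probability measure on the orthogonal group.

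\begin{prop} \label{inherit}
For every $N$ the map $\ell'^{\,\otimes N}$ sends all theta products into $\rr_{\geq0}+\rr_{\geq0}\,\eps$.
\end{prop}
\begin{proof}
For almost all $O$ the columns with index $0$ of $\Phi$ and of $\Psi$ are non-zero. By (\ref{minors}) an invertible row operation multiplies $\Theta_c$ by a positive number. So we can write
\[ \Theta_O=C\,\prod_{c=1}^3\vartheta_c(1,-o^c_1,\ldots,-o^c_n) \, , \]
where the $o^c_j$ are real numbers and $C$ is a theta product on the indices $1,\ldots,n$. The $c$-th factor is annihilated by $\psi_{0c}-\sum_j o^c_j\psi_{jc}$ and by $\bar\psi_{0c}-\sum_j o^c_j\bar\psi_{jc}$. It follows that $\int_0 f\,\Theta_O=C\cdot\tilde f$, where $\tilde f$ is obtained from $f$ by the substitution
\[ \psi_{0c} \mapsto \sum_{j=1}^n o^c_j\psi_{jc} \, , \qquad \bar\psi_{0c} \mapsto \sum_{j=1}^n o^c_j\bar\psi_{jc} \, . \]
Substitutions of this form send theta products to theta products. Hence, for almost all $O_1,\ldots,O_N$, the value of $\ell_{O_1}\otimes\cdots\otimes\ell_{O_N}$ on a theta product is the value of $\ell_w^{\otimes nN}$ on another theta product. Now average over $O_1,\ldots,O_N$ independently.
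\end{proof}

\begin{prop} \label{compute}
The map $\ell'$ is a positive multiple of $\ell(3,3,m;\,m;\,w')$, where
\[ \begin{split}
w_1' & = m(m-1)(w_3+h)+3m\,w_1+3(m-1)\,w_2 \, , \\
w_2' & = m(m-1)(w_3+h)+3(m-1)\,w_1+3m\,w_2 \, , \\
w_3' & = m\,w_3 \, .
\end{split} \]
\end{prop}
\begin{proof}
We begin with two facts about the minors of $O$. Suppose that $I$ is the disjoint union of $S$, $S'$, $\{j\}$ and $\{k\}$, with $\#S=\#S'=m-1$. Jacobi's identity for complementary minors gives
\[ \Psi(S'k)=\det(O)\,\mathrm{sgn}(S,j,S',k)\,\Phi(Sj) \, . \]
Exchanging $j$ and $k$ changes the sign of the permutation, so
\begin{equation} \label{jacobi}
\Psi(S'k)^2=\Phi(Sj)^2 \, , \qquad \Psi(S'j)\,\Psi(S'k)=-\Phi(Sj)\,\Phi(Sk) \, .
\end{equation}
Next, the distribution of the vector $(\Phi(Sj),\Phi(Sk))$ is invariant under rotations of the plane, and does not depend on $S,j,k$. The mean of $\cos^4$ is three times the mean of $\cos^2\sin^2$. Hence there is a number $b>0$ such that
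\begin{equation} \label{moments}
\int \Phi(Sj)^2\,\Phi(Sk)^2\,dO=b \, , \qquad \int\Phi(Sj)^4\,dO=3b \, .
\end{equation}

Now expand $\Theta_O$ by (\ref{minors}). In a monomial, define the charge of an index $j$ in the colour $c$ to be the degree in $\psi_{jc}$ minus the degree in $\bar\psi_{jc}$. A monomial can contribute to $\ell_O$ only if each index $j \geq 1$ occurs in it and has the same charge in all three colours. The total charge in each colour is zero, so then the index $0$ also has the same charge in all colours. As colour $3$ occurs in just one factor of $\Theta_O$, two kinds of monomials remain.

\emph{Neutral monomials.} These have all charges zero, and are of the form
\[ \vartheta_{j3}\prod_{i \in S_1}\vartheta_{i1}\prod_{i \in S_2}\vartheta_{i2} \, , \qquad \#S_1=\#S_2=m \, , \]
with coefficient $\Phi(S_1)^2\,\Psi(S_2)^2$. By (\ref{jacobi}) and (\ref{moments}) the mean of the coefficient is $3b$ if $S_1$ and $S_2$ are disjoint, and $b$ if they have exactly one element in common. For a non-zero contribution each index $i \geq 1$ must carry one colour, except for at most one index that carries two. There are $n+2$ factors in all, so the index $0$ carries two colours or one.

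\emph{Charged monomials.} Here one index $j$ has charge $1$, one index $k$ has charge $-1$, and the other $2m-2$ indices share $m-1$ factors $\vartheta_{i1}$ and $m-1$ factors $\vartheta_{i2}$. In a contributing monomial each of these other indices carries exactly one factor. This is clear if $0 \in \{j,k\}$. If $0 \notin \{j,k\}$ it follows from $\eta\bar\eta\eps=0$. So $I$ is a disjoint union of $S$, $S'$, $\{j\}$, $\{k\}$ as above, and by (\ref{sign}) and (\ref{jacobi}) the term is
\[ \Phi(Sj)^2\,\Phi(Sk)^2\;\Omega_j\bar\Omega_k\prod_{i\in S}\vartheta_{i1}\prod_{i \in S'}\vartheta_{i2} \, . \]
The mean of its coefficient is $b$.

It follows that $\ell'$ vanishes on all monomials other than those proportional to $\vartheta_c$, $\Omega$, $\bar\Omega$ or a product of two of the $\vartheta_c$. We compute the remaining values. Put $B=\binom{2m-1}{m}$. This is the number of subsets of $I$ with $m$ elements that contain $0$, and also the number of those that do not.

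For $f=\vartheta_1$ the index $0$ carries the colours $2$ and $3$. Thus $j=0$, and $S_1$, $S_2$ are complementary with $0 \notin S_1$. The case $f=\vartheta_2$ is symmetric, and we get
\[ \ell'(\vartheta_1)=\ell'(\vartheta_2)=3bB \, . \]

For $f=\vartheta_3$ we have $S_1\cap S_2=\{0\}$, and $j$ is the element outside $S_1\cup S_2$. There are $B$ choices for $S_1$ and then $m$ choices for $j$. For $f=\vartheta_1\vartheta_2$ we have $j=0\notin S_1\cup S_2$, and $S_1 \cap S_2$ is a single index, which contributes $w_3\eps$. There are $B$ choices for $S_1$ and then $m$ choices for this index. Thus
\[ \ell'(\vartheta_3)=m\,bB \, , \qquad \ell'(\vartheta_1\vartheta_2)=m\,bB\,w_3\,\eps \, . \]

For $f=\Omega$ we need the charged monomials with $k=0$, and for $f=\bar\Omega$ those with $j=0$. In both cases there are $mB$ of them. By (\ref{sign}) we have $\int_0\Omega_0\Omega_j\bar\Omega_0=\Omega_j$ and $\int_0\bar\Omega_0\Omega_0\bar\Omega_k=\bar\Omega_k$, so
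\[ \ell'(\Omega)=m\,bB\,\eta \, , \qquad \ell'(\bar\Omega)=m\,bB\,\bar\eta \, . \]

Finally, for $f=\vartheta_2\vartheta_3$ the index $0$ carries the colour $1$ alone, and there are three contributions.
\begin{itemize}
\item Neutral monomials with $S_1,S_2$ complementary. There are $B$ choices for $S_1$. The index $j$ is one of the $m$ elements of $S_2$, giving $w_1\eps$, or one of the $m-1$ non-zero elements of $S_1$, giving $w_2\eps$. The total is $3bB\,(mw_1+(m-1)w_2)\,\eps$.
\item Neutral monomials with $S_1\cap S_2=\{k\}$ and $j \notin S_1\cup S_2$. There are $B$ choices for $S_1$, then $m-1$ for $k$ and $m$ for $j$. The total is $m(m-1)\,bB\,w_3\,\eps$.
\item Charged monomials with $0 \in S$. They are counted in the same way, with $S_1=S\cup\{k\}$, and each gives $\eta\bar\eta=h\eps$. The total is $m(m-1)\,bB\,h\,\eps$.
\end{itemize}
Hence $\ell'(\vartheta_2\vartheta_3)=bB\,w_1'\,\eps$. Exchanging the colours $1$ and $2$ gives $\ell'(\vartheta_1\vartheta_3)=bB\,w_2'\,\eps$. The proposition follows on dividing by $bB$.
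\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
By Propositions \ref{inherit} and \ref{compute} the map $\ell(3,3,m;m;w')$ is positive. By Proposition \ref{basic} we obtain
\[ \big(\,3w_1'/m^2,\;3w_2'/m^2,\;w_3\,\big) \in \WW_h \, . \]
Now let $m \to \infty$ and use that $\WW_h$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $h$ and $w \in \WW_h$ be as in Proposition \ref{transfer}. Define $u_0=w_3$ and $u_{i+1}=3(u_i+h)$. By Theorem \ref{step} and the symmetry of $\WW_h$, every $u_i$ is a coordinate of a point of $\WW_h$. In particular $u_i \geq 0$ for all $i$. On the other hand
\[ u_i+\tfrac32\,h=3^i\,\big(w_3+\tfrac32\,h\big) \, . \]
Letting $i \to \infty$ we conclude that $w_3+\frac32h\geq0$. Since $T(e_1,e_2,e_3)=2h$ and $w_3=\pair{\that_{e_1},\that_{e_2}}$, this is the required inequality.
\end{proof}

\section{Elliptic curves and real multiplication} \label{sec:applications}

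\begin{proof}[Proof of Corollary \ref{elliptic}]
The homomorphisms $f_c^*$ and $f_{c*}$ are dual to each other, and $f_{c*}f_c^*=d_c$. So the elements $e_c=f_c^*f_{c*}/d_c$ are pairwise orthogonal projectors of rank one. The map $J \to E_1\times E_2\times E_3$ is surjective, so a divisor $\alpha$ as in the statement exists. By the functoriality of the height pairing \cite[Section~2.1]{zhgs} we have
\[ \pair{z,z}=d_1d_2d_3\,T(e_1,e_2,e_3) \, . \]
Let $\hat\LL_c$ be the line bundle of the origin on $E_c$ with its canonical metric. By the choice of $\alpha$ we have $f_c^*\hat\LL_c=d_c\,\that_{e_c}$. This class has self-intersection zero by Proposition \ref{vanishing}. Therefore
\[ \h'(X_{12})=\frac{\pair{(f_1^*\hat\LL_1+f_2^*\hat\LL_2)^2|X}}{2(d_1+d_2)}=\frac{d_1d_2}{d_1+d_2}\,\pair{\that_{e_1},\that_{e_2}} \, , \]
and the corollary follows from Theorem \ref{main}.
\end{proof}

For Theorem \ref{rm} we also need the components with a repeated projector. For these the conjectured sign is easy to obtain.

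\begin{prop} \label{repeated}
Let $e$ and $e'$ be projectors of rank one that are either equal or orthogonal. Then $T(e,e,e') \geq 0$.
\end{prop}
\begin{proof}
On $X^2$ put $P=[x_1,ex_2]$ and $P'=[x_1,e'x_2]$, and let
\[ s=\pair{\that(ex_1)\,\that(ex_2)\,P'|X^2} \, . \]
Proposition \ref{vanishing} applied to $\phi=x_1+x_2$ gives
\[ \pair{(\that(ex_1)+\that(ex_2)+P)^2\,P'|X^2}=0 \, . \]
The terms $\that(ex_j)^2P'$ vanish by Proposition \ref{rules}(a). By Proposition \ref{rules}(c) the terms $\that(ex_j)PP'$ are equal to $-\pair{\that(ex)\,[ex,e'x]|X}$. This number is zero if $ee'=0$, and by Proposition \ref{vanishing} it is also zero if $e'=e$. In view of (\ref{triple}) we are left with $T(e,e,e')=2s$.

To see that $s \geq 0$, note that by Propositions \ref{positive} and \ref{rules}(b) we have for all $n \geq 2$
\[ 0 \leq \pair{\that(ex_1)\cdots\that(ex_n)\;\that(e'x_1+\cdots+e'x_n)|X^n}=n\,\pair{\that_e,\that_{e'}}+\binom n2\,s \, , \]
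and let $n \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rm}]
Choose $\alpha$ such that $(2g-2)\alpha$ is a canonical divisor. Let $e_1,\ldots,e_g$ be pairwise orthogonal projectors of rank one, so that their sum is $1$. Put $w_{ab}=\pair{\that_{e_a},\that_{e_b}}$. The N\'eron-Tate height of $X$ in $J$ is $\pair{\hat\omega,\hat\omega}/(8g-8)$ by \cite[Theorem~3.9]{zhsmall}, see also \cite[Equation~(1.3)]{dj}. Together with Proposition \ref{vanishing} this gives
\[ 2\sum_{a<b}w_{ab}=\pair{\that(x)^2|X}=\frac{g}{4(g-1)}\,\pair{\hat\omega,\hat\omega} \, . \]
We expand $T(1,1,1)$ trilinearly and discard the terms with a repeated projector, which are non-negative by Proposition \ref{repeated}. To each remaining term we apply Theorem \ref{main}, averaged over the three pairs. We find
\[ \begin{split}
T(1,1,1) & \geq 6\sum_{a<b<c}T(e_a,e_b,e_c) \geq -\frac83\sum_{a<b<c}(w_{ab}+w_{ac}+w_{bc}) \\
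& = -\frac83\,(g-2)\sum_{a<b}w_{ab} = -\frac{g(g-2)}{3(g-1)}\,\pair{\hat\omega,\hat\omega} \, .
\end{split} \]
By Zhang's formula (\ref{zhang}) this reads
\[ \varphi(X) \leq \Big(\frac{2g+1}{2g-2}+\frac{g(g-2)}{3(g-1)}\Big)\pair{\hat\omega,\hat\omega}=\frac{2g^2+2g+3}{6(g-1)}\,\pair{\hat\omega,\hat\omega} \, , \]
which proves the theorem.
\end{proof}

\end{document}
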